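# A short proof of the Liouville theorem for the fractional $p$-Laplace inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof that $(-\Delta)^s_pu\ge u^q$ has a nontrivial nonnegative weak solution in $\mathbb R^n$ if and only if $sp<n$ and $q>n(p-1)/(n-sp)$. Nonexistence, including at the critical exponent, follows from a single test function. Existence follows from one inversion in a sphere and the concavity of one function. The same test function handles kernels bounded only from above, and settles the endpoint for sums of fractional $p$-Laplacians left open by Del Pezzo, Pichucho and Quaas.

## 1. Introduction

Let $n\ge1$, $0<s<1<p<\infty$ and $q>0$. Write $J(t)=|t|^{p-2}t$ and $d\nu=|x-y|^{-n-sp}\,dx\,dy$, and set

$$
\mathcal L_\delta u(x)=\int_{|x-y|>\delta}\frac{J(u(x)-u(y))}{|x-y|^{n+sp}}\,dy,
\qquad
(-\Delta)^s_pu(x)=\lim_{\delta\to0}\mathcal L_\delta u(x).
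$$

The space $W^{s,p}_{\rm loc}=W^{s,p}_{\rm loc}(\mathbb R^n)$ consists of all $u\in L^p_{\rm loc}$ such that $[u]_B^p:=\iint_{B\times B}|u(x)-u(y)|^p\,d\nu$ is finite for every ball $B$. A function $0\le u\in W^{s,p}_{\rm loc}$ is a *weak solution* of $(-\Delta)^s_pu\ge u^q$ if

$$
\int_{\mathbb R^n}u^q\varphi\,dx\ \le\ \mathcal E(u,\varphi):=\frac12\iint J(u(x)-u(y))\,(\varphi(x)-\varphi(y))\,d\nu \tag{1}
$$

for all $0\le\varphi\in C_c^\infty(\mathbb R^n)$. We assume neither continuity of $u$ nor any condition at infinity. Lemma 2 shows that $\mathcal E(u,\varphi)$ is always defined.

We prove the following statement, which is the main theorem of Liu [9, Theorem 1.2].

**Theorem 1.**

1. *If $sp\ge n$, every nonnegative weak solution vanishes a.e.*
2. *If $sp<n$ and $q\le\frac{n(p-1)}{n-sp}$, every nonnegative weak solution vanishes a.e.*
3. *If $sp<n$ and $q>\frac{n(p-1)}{n-sp}$, there is a smooth, bounded, positive weak solution $u$ such that $(-\Delta)^s_pu(x)$ exists, is finite, and is at least $u(x)^q$ at every $x\in\mathbb R^n$.*

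### Previous results

The analogue for the local $p$-Laplacian is due to Mitidieri and Pohozaev [10]; see also Serrin and Zou [11]. For the linear fractional case $p=2$, see Felmer and Quaas [4] and Wang and Xiao [12]. Kim and Lee [7] recently gave a test-function proof for $p=2$ and $q\ge1$, allowing degenerate translation-invariant kernels and sign-changing solutions. Their proof moves the operator onto the test function, so it requires linearity.

For general $p$ we know of three treatments.

* Del Pezzo and Quaas [2] proved, for $n\ge2$, that nonnegative supersolutions are constant when $sp\ge n$. For $sp<n$ they proved nonexistence of nontrivial continuous solutions strictly below the critical exponent, and existence above it. They use an explicit computation of $(-\Delta)^s_p|x|^\beta$ and Hadamard-type estimates, and they pose the critical case as an open problem.

* Liu [9] stated the theorem in the full range. The proof uses the fundamental solution, the weak Harnack inequality, a fractional Sobolev estimate for supersolutions, two comparison principles, and boundary continuity for the Dirichlet problem.

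* Del Pezzo, Pichucho and Quaas [1] extended the method of [2] to sums of operators, again without the endpoint. They observe that the lower bound [9, Theorem 3.13], on which Liu's critical case rests, is not satisfied as stated by small multiples of $\min\{1,|x|^{-(n-sp)/(p-1)}\}$. They therefore regard the critical case as open even for a single operator.

One would expect a corrected lower bound to follow from nonlocal Wolff potential estimates [8], at the price of still heavier machinery.

### What is new

Parts 1 and 2 are proved by one computation. The critical exponent, the range $q\le p-1$ and the range $sp\ge n$ need no separate arguments. The only tools are mollification, the inequalities of Hölder and Young, and Fatou's lemma. We use no fundamental solution, Harnack inequality, comparison or strong minimum principle, Sobolev embedding, or iteration.

For part 3, concavity gives the required bound at all points at once, uniformly in the truncation $\delta$. No asymptotic analysis or continuity of $(-\Delta)^s_pu$ is needed.

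Section 4, which is not needed for Theorem 1, extends the nonexistence proof to measurable degenerate kernels and to sums of operators. This includes the endpoint left open in [1].

### Sources of the ideas

Testing with a cutoff combined with a decreasing function of $u$ is the method of [10]. Logarithmic cutoffs in borderline Lane–Emden problems appear in Grigor'yan and Sun [6], and logarithmic estimates for nonlocal supersolutions appear in Di Castro, Kuusi and Palatucci [3]. Our simplification comes from subtracting a function of $u$ from the cutoff and taking the positive part, as in proofs of comparison principles, instead of multiplying the two.

Pairing reciprocal radii, as in Section 3, is a device of Frank and Seiringer [5] that is also used in [2, 9].

## 2. Nonexistence

We begin with a routine enlargement of the class of test functions.

**Lemma 2.** *Let $u,\varphi\in W^{s,p}_{\rm loc}$ be nonnegative, with $\varphi$ bounded and compactly supported. Then $\mathcal E(u,\varphi)$ is well defined in $[-\infty,\infty)$. If $u$ is a weak solution, then (1) holds for $\varphi$.*

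*Proof.* Take open balls $B'\Subset B$ with $\operatorname{supp}\varphi\subset B'$. By symmetry, the integral defining $\mathcal E(u,\varphi)$ splits as

$$
\frac12\iint_{B\times B}J(u(x)-u(y))(\varphi(x)-\varphi(y))\,d\nu+\iint_{B'\times B^c}J(u(x)-u(y))\,\varphi(x)\,d\nu .
$$

By Hölder's inequality the first integral converges absolutely and is bounded by $[u]_B^{p-1}[\varphi]_B$. Since $u\ge0$, the second integrand is at most $\|\varphi\|_\infty u(x)^{p-1}$, which is $\nu$-integrable on $B'\times B^c$. This proves the first claim.

The standard mollifications $\varphi_j$ of $\varphi$ satisfy $0\le\varphi_j\le\|\varphi\|_\infty$, are eventually supported in $B'$, and converge to $\varphi$ a.e. and in $W^{s,p}(B)$. Along this sequence the first integral converges, and the reverse Fatou lemma applies to the second. Hence

$$
\int u^q\varphi\le\liminf_j\int u^q\varphi_j\le\limsup_j\mathcal E(u,\varphi_j)\le\mathcal E(u,\varphi).\qquad\square
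$$

### Proof of parts 1 and 2

Let $u$ be a nonnegative weak solution. Choose a real number $k$ with

$$
k>1,\qquad ksp\ge n,\qquad q\Big(1-\frac1k\Big)\le p-1. \tag{2}
$$

In part 1, any $k>1$ close enough to $1$ works. In part 2, take $k=n/(sp)$.

**Step 1: the test function.** Put $M=2n/(p-1)$ and fix $T\ge1$. For $\lambda\ge1$ let $\varepsilon=e^{-\lambda}$ and

$$
z(x)=\Big(\lambda\Big(1-\frac{u(x)}T\Big)-\log\big(u(x)+\varepsilon\big)-M\log(1+|x|)\Big)_+ . \tag{3}
$$

Below, constants $C$ may depend on $n,s,p,q,k,T$, but not on $\lambda$.

Since $-\log(u+\varepsilon)\le\lambda$, we have $0\le z\le2\lambda$, and $z$ vanishes outside the ball $D=\{x:1+|x|<e^{2\lambda/M}\}$. It also vanishes where $u\ge T$. By the choice of $M$,

$$
\varepsilon^{p-1}|D|\le C,\qquad \int_D(1+|x|)^{-n}\,dx\le C\lambda . \tag{4}
$$

For fixed $\lambda$, the function $z^k$ is a bounded Lipschitz function of $(x,u(x))\in\mathbb R^n\times[0,\infty)$. So $z^k\in W^{s,p}_{\rm loc}$, and Lemma 2 allows us to take $\varphi=z^k$ in (1).

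**Step 2: the energy bound.** By symmetry,

$$
\mathcal E(u,z^k)=\iint_{\{u(x)>u(y)\}}(u(x)-u(y))^{p-1}\big(z(x)^k-z(y)^k\big)\,d\nu .
$$

The integrand is positive only at pairs with both $u(x)>u(y)$ and $z(x)>z(y)$. At such a pair $z(x)>0$, so $z(x)$ equals the expression inside the positive part in (3), while $z(y)$ is at least the corresponding expression. Subtracting, and discarding the negative term $-\lambda(u(x)-u(y))/T$, we obtain

$$
z(x)-z(y)\le-\log\frac{u(x)+\varepsilon}{u(y)+\varepsilon}+M\log\frac{1+|y|}{1+|x|}.
$$

Since $\log(a/b)\ge(a-b)/a$ for $a,b>0$, it follows that

$$
\big(z(x)-z(y)\big)+\frac{u(x)-u(y)}{u(x)+\varepsilon}\ \le\ d(x,y):=M\log\Big(1+\frac{|x-y|}{1+|x|}\Big).
$$

*Both terms on the left are positive, so each is at most $d(x,y)$.* Using also $z(x)^k-z(y)^k\le kz(x)^{k-1}(z(x)-z(y))$, we get

$$
(u(x)-u(y))^{p-1}\big(z(x)^k-z(y)^k\big)\le k\,z(x)^{k-1}(u(x)+\varepsilon)^{p-1}\,d(x,y)^p .
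$$

The substitution $y=x+(1+|x|)h$ gives

$$
\int_{\mathbb R^n}\frac{d(x,y)^p}{|x-y|^{n+sp}}\,dy=\frac{M^p}{(1+|x|)^{sp}}\int_{\mathbb R^n}\frac{\log^p(1+|h|)}{|h|^{n+sp}}\,dh,
$$

and the last integral is finite because $0<sp<p$. Therefore

$$
\mathcal E(u,z^k)\le C\int_{\mathbb R^n}\frac{z^{k-1}(u+\varepsilon)^{p-1}}{(1+|x|)^{sp}}\,dx. \tag{5}
$$

**Step 3: conclusion.** Let $I=\int u^qz^k\,dx$. This is finite because $\{z>0\}\subset D\cap\{u<T\}$. On that set, the last condition in (2) gives

$$
(u+\varepsilon)^{p-1}\le C\big(u^{q(1-1/k)}+\varepsilon^{p-1}\big).
$$

By (1), (5) and Young's inequality,

$$
\begin{aligned}
I&\le C\int_D(u^qz^k)^{1-1/k}(1+|x|)^{-sp}\,dx+C\lambda^{k-1}\varepsilon^{p-1}|D|\\
&\le\frac I2+C\int_D(1+|x|)^{-ksp}\,dx+C\lambda^{k-1}\varepsilon^{p-1}|D| .
\end{aligned}
$$

Since $ksp\ge n$, (4) yields $I\le C(\lambda+\lambda^{k-1})$. As $k>1$, this shows that $I/\lambda^k\to0$ as $\lambda\to\infty$.

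On the other hand, (3) shows that $z/\lambda\to(1-u/T)_+$ wherever $0<u<\infty$. By Fatou's lemma,

$$
\int_{\mathbb R^n}u^q\Big(1-\frac uT\Big)_+^k\,dx=0 .
$$

Thus $\{0<u<T\}$ is a null set. Since $T\ge1$ was arbitrary, $u=0$ a.e. $\square$

## 3. Existence

We now prove part 3. Its hypothesis implies $q>p-1$. Put

$$
\beta=\frac{sp}{q-p+1},\qquad \sigma=n-sp-\beta(p-1)=n-\beta q .
$$

The condition $q>n(p-1)/(n-sp)$ says exactly that $\sigma>0$. Fix an even integer $m$ with $m(p-1)>sp$, and let

$$
U(x)=(1+|x|^m)^{-\beta/m}.
$$

This function is smooth, positive, bounded, Lipschitz and radially decreasing. For $x\ne0$ we have $U(x)=\Phi(|x|^{-\beta})$, where $\Phi(v)=(1+v^{-m/\beta})^{-\beta/m}$. The function $\Phi$ is concave on $(0,\infty)$, because $\Phi'(v)=(1+v^{m/\beta})^{-1-\beta/m}$ is decreasing.

**Step 1: inversion.** Fix $x\ne0$ and $0<\delta\le1$. For $|y|>|x|$ put $t=|x|/|y|<1$ and $y^*=t^2y$. The inversion $y\mapsto y^*$ maps $\{|y|>|x|\}$ bijectively onto $\{0<|y^*|<|x|\}$. Its Jacobian has absolute value $t^{2n}$, and expanding the squares shows that $|x-y^*|=t|x-y|$. Hence

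$$
\frac{dy^*}{|x-y^*|^{n+sp}}=t^{n-sp}\frac{dy}{|x-y|^{n+sp}} . \tag{6}
$$

With $v=|x|^{-\beta}$, the numbers $U(y),U(x),U(y^*)$ are the values of $\Phi$ at $t^\beta v<v<t^{-\beta}v$. The second gap between these three points is $t^{-\beta}$ times the first, so concavity gives

$$
0\le U(y^*)-U(x)\le t^{-\beta}\big(U(x)-U(y)\big). \tag{7}
$$

The negative contributions to $\mathcal L_\delta U(x)$ come exactly from the points $y^*$ with $|x-y^*|>\delta$, and for these also $|x-y|>\delta$. So (6) and (7) give

$$
\mathcal L_\delta U(x)\ge\int_{\{|y|>|x|,\ |x-y|>\delta\}}(1-t^\sigma)\,\frac{(U(x)-U(y))^{p-1}}{|x-y|^{n+sp}}\,dy . \tag{8}
$$

This also holds at $x=0$, with $t=0$, by the definition of $\mathcal L_\delta$.

**Step 2: the lower bound.** Let $\rho=(1+|x|^m)^{1/m}\ge\max\{1,|x|\}$, so that $U(x)=\rho^{-\beta}$. The integrand in (8) is nonnegative, so we may keep only the region $|y|>2\rho$. There

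$$
t<\tfrac12,\qquad U(y)\le|y|^{-\beta}\le2^{-\beta}U(x),\qquad \delta<|x-y|\le2|y|.
$$

Consequently

$$
\mathcal L_\delta U(x)\ge(1-2^{-\sigma})(1-2^{-\beta})^{p-1}\rho^{-\beta(p-1)}\int_{|y|>2\rho}\frac{dy}{(2|y|)^{n+sp}}=c\,\rho^{-\beta(p-1)-sp}=c\,U(x)^q,
$$

where $c>0$ is independent of $x$ and $\delta$. By homogeneity, $u=c^{1/(q-p+1)}U$ satisfies

$$
\mathcal L_\delta u(x)\ge u(x)^q\qquad\text{for all }x\in\mathbb R^n\text{ and }0<\delta\le1. \tag{9}
$$

It remains to let $\delta\to0$.

**Step 3: the weak inequality.** Multiply (9) by $0\le\varphi\in C_c^\infty$, integrate, and symmetrize in $x$ and $y$. This gives (1) with the double integral restricted to $|x-y|>\delta$. The integrand is $O(\min\{1,|x-y|^p\})$ and vanishes unless $x$ or $y$ lies in $\operatorname{supp}\varphi$, so it is $\nu$-integrable. Dominated convergence gives (1).

**Step 4: the pointwise inequality.** By (9), it suffices to show that $\mathcal L_\delta u(x)$ has a finite limit. Since $u$ is bounded, only the region $|x-y|<1$ matters.

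At $x=0$ the integral converges absolutely, because $|u(0)-u(y)|\le C|y|^m$ and $m(p-1)>sp$.

At $x\ne0$ we have $\xi:=\nabla u(x)\neq0$, and we use the standard cancellation of the linear term. For real $a\neq 0$ and $b$,

$$
|J(a+b)-J(a)|\le C(|a|+|b|)^{p-2}|b|.
$$

This follows from the mean value theorem if $|b|\le|a|/2$, and from the triangle inequality otherwise. Take $a=-\xi\cdot h$ and $a+b=u(x)-u(x+h)$, so that $b=O(|h|^2)$. For $h=r\omega$ with $0<r<1$, $|\omega|=1$ and $\xi\cdot\omega\ne0$, we have $r|\xi\cdot\omega|\le|a|+|b|\le Cr$. Therefore

$$
\big|J(u(x)-u(x+h))+J(\xi\cdot h)\big|\le C\,r^p\big(1+|\xi\cdot\omega|^{p-2}\big).
$$

The right side is integrable against $|h|^{-n-sp}dh$ on $\{|h|<1\}$, since $p>sp$ and $p-2>-1$. The odd function $J(\xi\cdot h)|h|^{-n-sp}$ has integral zero over each annulus $\{\delta<|h|<1\}$. So the limit exists and is finite. This completes the proof of Theorem 1. $\square$

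## 4. Degenerate kernels and sums of operators

For $i=1,\dots,N$, let $0<s_i\le1<p_i<\infty$. If $s_i<1$, define $\mathcal E_i$ as in (1), with $p_i$ in place of $p$ and $K_i(x,y)\,dx\,dy$ in place of $d\nu$. Here $K_i$ is any symmetric measurable kernel such that, for some constant $\Lambda$,

$$
0\le K_i(x,y)\le\Lambda|x-y|^{-n-s_ip_i}.
$$

If $s_i=1$, let $\mathcal E_i(u,\varphi)=\int|\nabla u|^{p_i-2}\nabla u\cdot\nabla\varphi\,dx$.

**Theorem 3.** *Suppose $q>0$ and $q(n-s_ip_i)\le n(p_i-1)$ for every $i$. If $0\le u\in\bigcap_iW^{s_i,p_i}_{\rm loc}$ satisfies $\int u^q\varphi\le\sum_i\mathcal E_i(u,\varphi)$ for all $0\le\varphi\in C_c^\infty(\mathbb R^n)$, then $u=0$ a.e.*

When all $s_ip_i<n$, this includes $q=\min_i\frac{n(p_i-1)}{n-s_ip_i}$, the endpoint left open in [1].

*Proof.* Choose $k_i$ satisfying (2) for $(s_i,p_i)$. Put $k=\max_ik_i$ and $M=\max_i2n/(p_i-1)$, and define $z$, $D$ and $I$ as in Section 2. Then (4) holds with each $p_i$ in place of $p$.

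The function $z^k$ is admissible by the proof of Lemma 2. Indeed, its mollifications converge in all the spaces $W^{s_i,p_i}(B)$ at once, so $\limsup_j\mathcal E_i(u,\varphi_j)\le\mathcal E_i(u,z^k)<\infty$ for each $i$.

Next, (5) holds for each $\mathcal E_i$ with exponents $(s_i,p_i)$. If $s_i<1$, its proof used only the symmetry, nonnegativity and upper bound of the kernel. If $s_i=1$, then a.e. on $\{z>0\}$,

$$
|\nabla u|^{p_i-2}\nabla u\cdot\nabla z\le|\nabla u|^{p_i-1}\Big(\frac M{1+|x|}-\frac{|\nabla u|}{u+\varepsilon}\Big)\le\frac{M^{p_i}(u+\varepsilon)^{p_i-1}}{(1+|x|)^{p_i}},
$$

because the middle term is positive only when $|\nabla u|<M(u+\varepsilon)/(1+|x|)$. Multiplying by $kz^{k-1}$ and integrating gives (5).

Now argue as in Step 3 of Section 2, using Young's inequality on $\{z>0\}$ in the form

$$
C z^{k-1}u^{q(1-1/k_i)}(1+|x|)^{-s_ip_i}\le\frac{u^qz^k}{2N}+C'z^{k-k_i}(1+|x|)^{-k_is_ip_i}.
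$$

Summing over $i$ and using $z\le2\lambda$ and (4), we obtain

$$
I\le C\sum_{i=1}^N\lambda^{k-k_i+1}+C\lambda^{k-1}=o(\lambda^k),
$$

since every $k_i>1$. Fatou's lemma gives $u=0$ a.e., as before. $\square$
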